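\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\oo}{\mathscr O}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\grass}{Grass}
\DeclareMathOperator{\quot}{Quot}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}

\begin{document}
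\title{A short construction of moduli spaces of stable pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wandel and Lin that semistable
morphisms from a fixed coherent sheaf have a projective coarse moduli space,
which is fine along the stable locus. The stability polynomial may have any
degree. The proof rests on a one-sided form of Kleiman's boundedness
criterion. This gives boundedness and the estimates for global sections
together. It also shows that GIT-semistability forces purity on the whole Quot
scheme, so that no argument about limits of pure sheaves is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Sheaves equipped with a section have moduli spaces that depend on a stability
parameter. On curves, Thaddeus \cite{Th} varied this parameter to prove the
Verlinde formula in rank two. On threefolds, Pandharipande and Thomas
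\cite{PT} took it large and used the resulting spaces, which go back to
Le Potier \cite{LP}, to count curves. This paper concerns the existence of such
spaces when the section is replaced by a morphism
\[\alpha:E_0\to E\]
from an arbitrary fixed coherent sheaf.

The setting is as follows. The ground field $k$ is algebraically closed of
characteristic $0$. Schemes are of finite type over $k$, points are closed, and
sheaves are coherent. Fix a polarized projective scheme $(X,\oo_X(1))$, a sheaf
$E_0$ on it, a Hilbert polynomial $P$ of degree $d$, and a polynomial
$\delta\in\Q[t]$ with positive leading coefficient.\footnote{For $\delta=0$,
S-equivalence is not well defined. See the remark at the end of the paper.}
We do not need $X$ to be smooth. Stability and S-equivalence are recalled in
Section~\ref{pairs}.

\begin{thm}[Existence of Moduli Spaces]\label{main}
The non-degenerate $\delta$-semistable pairs of type $P$ have a projective
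coarse moduli space $S_X(P,\delta)$: this scheme corepresents the moduli
functor $\mathcal S_X(P,\delta)$, and its points are the S-equivalence classes.
An open subscheme $S^s_X(P,\delta)$ represents the functor
$\mathcal S^s_X(P,\delta)$ of $\delta$-stable pairs.
\end{thm}

This is \cite[Theorem 1]{Lin}. The case $\deg\delta<d$ is due to Wandel
\cite{Wa}. For $\deg\delta\geq d$, Koll\'ar \cite{Ko} constructed the moduli
space as a proper algebraic space, and Lin proved that it is projective.

The proof in \cite{Lin} follows the method of Simpson \cite{Si} and Le Potier.
It bounds the semistable pairs, and then bounds Harder--Narasimhan factors in
families. Next it translates stability into inequalities for global sections,
using Grothendieck's lemma on slopes. Finally it takes a GIT quotient of the
\emph{closure} of the pure locus in a parameter space, where the boundary is
controlled by a lemma on deformations of impure sheaves
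\cite[Proposition 4.4.2]{HL}. Much of this is done once for each range of
$\deg\delta$. For sheaves without decoration, \'Alvarez-C\'onsul and King
\cite{AK} streamlined the quotient step by passing to quiver representations.
Their parameter space is a priori only locally closed, and they prove
properness separately by Langton's method.

We replace all these boundedness and limit arguments by Lemma~\ref{key}.
Combined with the Le Potier--Simpson estimate, it says that for pure sheaves
$F$ with bounded multiplicity and with $\mu_{\max}$ bounded above, and for a
fixed polynomial $Q$,
\[P_F<Q\quad\Longrightarrow\quad h^0(F(m))<Q(m)\ \text{ for all }m\geq m_0.\]
The integer $m_0$ is independent of $F$, \emph{although these sheaves do not
form a bounded family}. The lemma therefore applies to all subsheaves of
semistable pairs. It applies equally to a suitable quotient of any unstable
pair, pure or not. As a result, semistable pairs form a \emph{closed} subscheme
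of the space of semistable representations of a quiver, and projectivity
follows at once.

Besides standard facts on regularity, Quot schemes and good quotients, we quote
two theorems, neither of which concerns pairs. One is the Le Potier--Simpson
estimate, in the form that includes hyperplane sections. It is the common
source in \cite[\S3.3]{HL} of the two results of Simpson quoted in \cite{Lin}.
The other is King's construction of quiver moduli \cite{Ki}, which we use in
place of the Hilbert--Mumford criterion.

Several ideas below are borrowed. Lemma~\ref{key}(i) is Kleiman's criterion
\cite{Kl}, and our induction is adapted from Mumford's
\cite[Lecture 14]{Mu}. Uniform bounds for sections of subsheaves go back to
Gieseker \cite{Gi} and Maruyama \cite{Ma}. Placing pairs in an abelian category
is familiar from coherent systems \cite{He}. The functor $\Gamma$ of
Section~\ref{construction}, and the way it is used to identify S-equivalence,
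are those of \cite{AK} with one more vertex. That large $\delta$ can be reduced
to small $\delta$ is observed in the introduction of \cite{Lin}; we prove this
directly, without the finiteness of the set of critical values. Our
contribution is Lemma~\ref{key}(ii) and its use to obtain a closed parameter
space.

Section~\ref{basic} fixes the language. Sections~\ref{boundedness}
and~\ref{construction} prove the theorem for $\deg\delta<d$, and
Section~\ref{large} deduces the remaining case.

\section{Basic properties of stable pairs}\label{basic}

\subsection{Preliminaries on coherent sheaves}

Replacing $\oo_X(1)$ by a power and rescaling $t$ does not affect stability, so
we assume that $\oo_X(1)$ is very ample. Polynomials are compared by their
values at large arguments. For a sheaf $F$ of dimension at most $d$, write its
Hilbert polynomial as
\[P_F(t)=r(F)\frac{t^d}{d!}+a_{d-1}(F)\frac{t^{d-1}}{(d-1)!}+\cdots.\]
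Thus $r(F)=0$ exactly when $\dim F<d$. Let $r>0$ be the corresponding
coefficient of $P$. If $F$ is pure of dimension $d\geq1$, its slope is
$\mu(F)=a_{d-1}(F)/r(F)$, and $\mu_{\max}(F)$ is the largest slope of a nonzero
subsheaf.

A sheaf $F$ is {\it $m$-regular} if $H^s(F(m-s))=0$ for all $s>0$. In that
case, for every $j\geq m$, the sheaf $F$ is $j$-regular, $F(j)$ is globally
generated without higher cohomology, and the multiplication map
\begin{equation}\label{mult}
H^0(F(j))\otimes H^0(\oo_X(1))\to H^0(F(j+1))
\end{equation}
is surjective \cite[Lemma 1.7.2]{HL}.

The following estimate is \cite[Theorem 3.3.1]{HL}.

\begin{customthm}{LS}[Le Potier--Simpson]\label{LS}
Given $r,d\geq1$, there is a constant $C$ with the following property. Every
pure sheaf $F$ of dimension $d$ with $r(F)\leq r$ has a regular sequence of $d$
hyperplane sections such that the successive restrictions
$F=F_d,F_{d-1},\dots,F_0$ satisfy\footnote{Here $[x]_+=\max\{x,0\}$, and the
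right side is $r(F)$ when $e=0$.}
\[h^0(F_e)\leq\frac{r(F)}{e!}\,[\mu_{\max}(F)+C]_+^{\,e},\qquad 0\leq e\leq d.\]
\end{customthm}

\subsection{Stable pairs}\label{pairs}

A {\it pair} $(E,\alpha)$ is a morphism $\alpha:E_0\to E$. It has {\it type}
$P$ if $P_E=P$, and it is {\it non-degenerate} if $\alpha\neq0$. Put
$\epsilon(\alpha)=1$ if $\alpha\neq0$, and $\epsilon(0)=0$. Each subsheaf
$G\subset E$ defines a {\it sub-pair} $(G,\alpha')$, where $\alpha'=\alpha$ if
$\im\alpha\subset G$, and $\alpha'=0$ if not.

\begin{defn}
A pair $(E,\alpha)$ of dimension $d$ is $\delta$-{\rm semistable} if $E$ is
pure and all sub-pairs with $0\neq G\neq E$ satisfy
\[\frac{P_G+\epsilon(\alpha')\delta}{r(G)}\leq
  \frac{P_E+\epsilon(\alpha)\delta}{r(E)}.\]
It is $\delta$-{\rm stable} if moreover these inequalities are strict.
\end{defn}

{\bf Convention.} A (semi)stable pair {\it of type $P$} is always assumed to be
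non-degenerate.

\medskip
A {\it family} of such pairs over $T$ is a morphism
$\pi_2^*E_0\to\mathscr E$ on $T\times X$, with $\mathscr E$ flat over $T$,
whose fibers are (semi)stable pairs of type $P$. Here $\pi_1,\pi_2$ are the
projections. Families are identified if there is an isomorphism of the sheaves
commuting with the morphisms from $\pi_2^*E_0$. This defines the functors
$\mathcal S_X(P,\delta)$ and $\mathcal S^s_X(P,\delta)$.

A {\it triple} $\bF=(F,L)$ consists of a sheaf $F$ of dimension at most $d$, a
finite-dimensional vector space $L$, and a morphism $L\otimes E_0\to F$, which
we omit from the notation. Triples form a noetherian abelian category. We view
a pair $(E,\alpha)$ as a triple with $L=k^{\epsilon(\alpha)}$. Set
\[p=\frac{P+\delta}{r},\qquad \epsilon(\bF)=\dim L,\qquad
  \theta(\bF)=P_F+\epsilon(\bF)\delta-r(F)p.\]
The polynomial $\theta$ is additive in short exact sequences, and it vanishes
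on $(E,k)$ when $P_E=P$. Call a triple {\it nonpositive} if $\theta\leq0$ on
all of its sub-triples, itself included.

\begin{lem}\label{triples}
\begin{enumerate}[(i)]
\item In a nonpositive triple $(F,L)$, the sheaf $F$ is zero or pure of
dimension $d$. If $L=k$, the morphism $E_0\to F$ is nonzero.
\item A pair of dimension $d$ with $\theta=0$ is semistable if and only if it
is nonpositive. It is stable if and only if $\theta<0$ on all nonzero proper
sub-triples.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), note that $\theta(G,0)=P_G>0$ if $G\neq0$ has dimension less than $d$,
and that $\theta(0,k)=\delta>0$. For (ii), the inequality in the definition
says that $\theta\leq0$ on the sub-pair. A sub-triple that is not a sub-pair
has the form $(G,0)$ with $G\supset\im\alpha\neq0$. It imposes no further
condition, because $\theta(G,0)<\theta(G,k)$.
\end{proof}

By additivity, the nonpositive triples with $\theta=0$ are closed under
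kernels, cokernels and direct sums. They form an abelian category in which
$(F,L)$ has length at most $r(F)$. A {\it Jordan--H\"older filtration} of a
semistable pair $\bE$ of type $P$ is a composition series in this category,
that is, a maximal chain of sub-triples with $\theta=0$. Its factors are stable
pairs. Their direct sum $\gr\bE$ is a semistable pair of type $P$, independent
of the filtration. Two pairs are {\it S-equivalent} if they have the same
factors, or equivalently if $\gr\bE\cong\gr\bE'$.

\section{Boundedness when $\deg\delta<\deg P$}\label{boundedness}

Fix a number $b\geq0$. Let $\cB_0(b)$ be the class of sheaves $F$ with finite
support and $h^0(F)\leq b$. For $e\geq1$, let $\cB_e(b)$ be the class of
sheaves $F$ with $h^0(F)\leq b$ for which some section of $\oo_X(1)$ gives an
exact sequence
\begin{equation}\label{restrict}
0\to F(-1)\to F\to F'\to0,\qquad F'\in\cB_{e-1}(b).
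\end{equation}
Since $h^0(F(m))\leq h^0(F)+\sum_{j=1}^m h^0(F'(j))$, induction on $e$ gives
\begin{equation}\label{crude}
h^0(F(m))\leq b(m+1)^e\qquad\text{for }F\in\cB_e(b)\text{ and }m\geq0.
\end{equation}

The next lemma is the heart of the paper. The idea is that $h^0(F(m))-Q(m)$
starts from a bounded value and then decreases, and it can pause only after $F$
has become regular.

\begin{lem}\label{key}
Given $b$, $e$ and $Q\in\Q[t]$, there is an integer $m_0\geq0$ such that, for
every $F\in\cB_e(b)$:
\begin{enumerate}[(i)]
\item if $P_F=Q$, then $F$ is $m_0$-regular;
\item if $P_F<Q$, then $h^0(F(m))<Q(m)$ for all $m\geq m_0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $e=0$, then $F$ has no higher cohomology and $h^0(F(m))=P_F$ is one of
finitely many constants, so the lemma is clear.

Let $e\geq1$. Put $Q'(t)=Q(t)-Q(t-1)$, and let $m_1$ be the integer given by
induction for $(b,e-1,Q')$. Choose positive integers $\nu$ and $c$ such that
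$\nu Q$ has integer coefficients and $c\geq b(m_1+1)^e-Q(m_1)$. We show that
\[m_0=m_1+\nu c+1\]
works.

Suppose $P_F\leq Q$, and take $F'$ as in (\ref{restrict}). Then
$P_{F'}\leq Q'$. Let $f(m)=h^0(F(m))-Q(m)$, and let
$\rho_m:H^0(F(m))\to H^0(F'(m))$ be the restriction map. By induction, for
$m\geq m_1$,
\begin{equation}\label{step}
f(m)-f(m-1)=\rk\rho_m-Q'(m)\leq h^0(F'(m))-Q'(m)\leq0.
\end{equation}
Assume that $f(n)\geq0$ for some $n\geq m_0$, as is certainly the case when
$P_F=Q$. Both assertions follow if we deduce that $F$ is $m_0$-regular and
$P_F=Q$.

We have $f(m_1)\leq c$ by (\ref{crude}), and $f(m_0)\geq f(n)\geq0$. Each
strict decrease of $f$ is at least $1/\nu$. Hence $f(j)=f(j-1)$ for some $j$
with $m_1<j\leq m_0$. By (\ref{step}), the map $\rho_j$ is surjective and
$h^0(F'(j))=Q'(j)$. The induction hypothesis now forces $P_{F'}=Q'$, and so
$F'$ is $m_1$-regular. By (\ref{mult}) for $F'$, the map $\rho_i$ is surjective
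for every $i\geq j$.

It follows that
\[H^s(F(i-1))\to H^s(F(i))\]
is injective for all $s\geq1$ and $i>j-s$. For $s=1$ this is the surjectivity
of $\rho_i$, and for $s\geq2$ it holds because $H^{s-1}(F'(i))=0$. Serre
vanishing gives $H^s(F(j-s))=0$. So $F$ is $j$-regular, hence $m_0$-regular.

Finally, both inequalities in (\ref{step}) are equalities for all $m\geq j$.
Thus $f$ is constant from $j$ on, and $P_F-Q$ is the constant $f(n)\geq0$.
Since $P_F\leq Q$, we get $P_F=Q$.
\end{proof}

In the rest of this section and in the next one, we assume $\deg\delta<d$. Then
$d\geq1$, and $p$ has leading term $t^d/d!$. For a triple $\bF$, put
\[\theta_m(\bF)=h^0(F(m))+\epsilon(\bF)\delta(m)-r(F)p(m).\]

\begin{prop}\label{sections}
There is an integer $m_0$ such that the following holds for all $m\geq m_0$ and
all triples $\bE=(E,k)$ with $P_E=P$.
\begin{enumerate}[(i)]
\item If $\bE$ is nonpositive, then $\theta_m(\bG)\leq0$ for every sub-triple
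$\bG$. Equality holds if and only if $\theta(\bG)=0$, and in that case $G$ is
$m$-regular. In particular, $E$ is $m$-regular.
\item Otherwise, $\bE$ has a quotient $\bF$ with $\theta_m(\bF)<0$.
\end{enumerate}
\end{prop}

Note that in (ii) the sheaf $E$ need not be pure, nor lie in a bounded family.

\begin{proof}
Consider any nonzero nonpositive triple $\bF$ with $r(F)\leq r$ and
$\epsilon(\bF)\leq1$. By Lemma~\ref{triples}, $F$ is pure of dimension $d$.
Every subsheaf $G\subset F$ has $P_G\leq r(G)p$, so $\mu_{\max}(F)$ is at most
the coefficient of $t^{d-1}/(d-1)!$ in $p$. By Theorem~\ref{LS}, all these $F$
lie in a single class $\cB_d(b)$. Apply Lemma~\ref{key} to the finitely many
polynomials $Q=r(F)p-\epsilon(\bF)\delta$. We get an $m_0$ such that, for
$m\geq m_0$ and all these $\bF$,
\begin{equation}\label{dichotomy}
\begin{aligned}
\theta(\bF)=0\ &\Longrightarrow\ F\text{ is $m$-regular, so }\theta_m(\bF)=0;\\
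\theta(\bF)<0\ &\Longrightarrow\ \theta_m(\bF)<0.
\end{aligned}
\end{equation}
This proves (i), since sub-triples of a nonpositive triple are nonpositive.

For (ii), let $\bG\subset\bE$ be maximal under inclusion among the sub-triples
with $\theta>0$, and put $\bF=\bE/\bG$. Then $\theta(\bF)=-\theta(\bG)<0$. By
maximality, any $\bG'\supsetneq\bG$ has
$\theta(\bG'/\bG)=\theta(\bG')-\theta(\bG)<0$. So $\bF$ is nonpositive, and
(\ref{dichotomy}) applies.
\end{proof}

\section{Construction of the moduli space when $\deg\delta<\deg P$}
\label{construction}

Fix $m\geq m_0$ such that $P(m)>0$, $p(m)>0$, and $E_0(m)$ is globally
generated. Set
\[U=H^0(E_0(m)),\qquad K=\ker(U\otimes\oo_X(-m)\to E_0),\qquad V=k^{P(m)}.\]
Let $\quot$ be the scheme of all quotients $q:V\otimes\oo_X(-m)\to E$ with
$P_E=P$. To a point $q$, a subspace $V'\subset V$ and a number
$\epsilon\in\{0,1\}$, attach
\begin{equation}\label{GAB}
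\begin{gathered}
G=q(V'\otimes\oo_X(-m)),\\
A=\dim V'+\epsilon\delta(m)-r(G)p(m),\qquad B=P_G+\epsilon\delta-r(G)p.
\end{gathered}
\end{equation}
The data $(q,V')$ vary in a scheme of finite type. By generic flatness, the
sheaves $G$ and the kernels of $V'\otimes\oo_X(-m)\to G$ therefore form bounded
families. In particular, only finitely many numbers $A$ and polynomials $B$
occur. Also $\deg B<d=\deg p$. So we may fix $l>m$ such that, with
$H=H^0(\oo_X(l-m))$:
\begin{enumerate}[(a)]
\item every $G$ is $l$-regular, and $V'\otimes H\to H^0(G(l))$ is surjective;
\item $p(l)>0$, and $p(l)A-p(m)B(l)$ has the sign of $A$ whenever $A\neq0$;
\item the quotients $V\otimes H\to H^0(E(l))$ define Grothendieck's closed
immersion $\quot\hookrightarrow\grass(V\otimes H,P(l))$ \cite{Gr};
\item $K(l)$ is globally generated.
\end{enumerate}

A {\it module} $N=(N_0,N_1,N_2)$ consists of three finite-dimensional vector
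spaces and linear maps $N_0\otimes U\to N_1$ and $N_1\otimes H\to N_2$. This is
a representation of a quiver without oriented cycles. Each triple $\bF=(F,L)$
gives a module
\[\Gamma(\bF)=\big(L,\ H^0(F(m)),\ H^0(F(l))\big).\]
Put $W=k^{P(l)}$. The module structures $(\sigma,\tau)$ on $(k,V,W)$ form the
affine space
\[R=\Hom(U,V)\times\Hom(V\otimes H,W).\]
The orbits of $\cG=\GL(V)\times\GL(W)$ on $R$ are the isomorphism classes,
since an isomorphism can be scaled to be the identity on $k$. Define the weight
\[w(N)=p(l)\big(\dim N_1+\delta(m)\dim N_0\big)
      -p(m)\big(\dim N_2+\delta(l)\dim N_0\big).\]
It vanishes on the modules in $R$. A nonzero module of weight zero is
{\it semistable} if $w\leq0$ on its submodules, and {\it stable} if $w<0$ on
the nonzero proper ones. For a semistable module $M$, let $\gr M$ be the direct
sum of the factors of a maximal chain of submodules of weight zero.

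\begin{customthm}{K}[King]\label{K}
The semistable modules form an open subscheme $R^{ss}\subset R$, which has a
good quotient $R^{ss}\to Y$ by $\cG$ with $Y$ projective. Two modules $M,M'$
have the same image if and only if $\gr M\cong\gr M'$. The locus $R^s$ of
stable modules is the preimage of an open subscheme $Y^s\subset Y$.
\end{customthm}

See \cite[\S\S3--4]{Ki}, where the weight has the opposite sign. A stable
module has only scalar automorphisms, so its stabilizer in $\cG$ is trivial.
Hence $R^s\to Y^s$ is a principal $\cG$-bundle, by Luna's theorem
\cite[\S4.2]{HL}.

On $R^{ss}$ the map $\tau$ is surjective, because
$w(k,V,\im\tau)=p(m)\dim\coker\tau$. It thus defines a morphism
$R^{ss}\to\grass(V\otimes H,P(l))$. Let
\[Z\subset R^{ss}\]
be the closed $\cG$-invariant subscheme cut out in the preimage of $\quot$ by
the vanishing of the composition
\[H^0(K(l))\to U\otimes H\xrightarrow{\sigma\otimes1}V\otimes H
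  \xrightarrow{\ \tau\ }W.\]
A morphism $T\to Z$ gives a flat quotient
$q:V\otimes\oo_{T\times X}(-m)\to\mathscr E$, together with an isomorphism
$W\otimes\oo_T\cong\pi_{1*}\mathscr E(l)$ that identifies $\tau$ with the map
induced by $q$. By (d), the vanishing above says exactly that $q\circ\sigma$
factors through a morphism $\alpha:\pi_2^*E_0\to\mathscr E$. In particular, a
point $M\in Z$ gives a triple $\bE=(E,k)$ with $P_E=P$ and a morphism of
modules $M\to\Gamma(\bE)$, which is bijective on $M_0$ and on $M_2$.

\begin{prop}\label{compare}
\begin{enumerate}[(i)]
\item Let $\bE$ be a semistable pair of type $P$. Then $\Gamma(\bE)$ is
semistable. Moreover, $\Gamma$ is an isomorphism from the ordered set of
sub-triples of $\bE$ with $\theta=0$ to that of submodules of $\Gamma(\bE)$
with $w=0$. In particular, $\bE$ is stable if and only if $\Gamma(\bE)$ is.
\item Let $M\in Z$, with associated triple $\bE$. Then $\bE$ is a semistable
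pair of type $P$, and $M\to\Gamma(\bE)$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
In case (i), put $M=\Gamma(\bE)$. As $E$ is $m$-regular, we can identify $M_1$
with $V$ and view $E$ as a point of $\quot$. So in both cases, a submodule
$N\subset M$ determines $G$, $A$ and $B$ by (\ref{GAB}), with $V'=N_1$ and
$\epsilon=\dim N_0$. By (a), $N_2$ contains $H^0(G(l))$, and
\begin{equation}\label{weight}
w(N)=p(l)A-p(m)B(l)-p(m)\dim\big(N_2/H^0(G(l))\big).
\end{equation}

(i) Since $U$ generates $E_0(m)$, we have a sub-triple $\bG=(G,N_0)$ of $\bE$.
From $N_1\subset H^0(G(m))$ and Proposition~\ref{sections}(i),
\[A\leq\theta_m(\bG)\leq0.\]
If $A<0$, then $w(N)<0$ by (b) and (\ref{weight}). If $A=0$, then
$N_1=H^0(G(m))$ and $B=\theta(\bG)=0$. In this case (\ref{weight}) gives
$w(N)\leq0$, with equality only if $N=\Gamma(\bG)$. Hence $M$ is semistable,
and each submodule of weight zero comes from a sub-triple with $\theta=0$.

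Conversely, if a sub-triple has $\theta(\bG)=0$, then $G$ is $m$-regular. So
$w(\Gamma(\bG))=0$, and $\bG$ is recovered from $\Gamma(\bG)$ by the
construction above, which preserves inclusions.

(ii) Suppose $\bE$ is not nonpositive. Take a quotient $\bF$ as in
Proposition~\ref{sections}(ii), and let $N$ be the kernel of
$M\to\Gamma(\bF)$. Then $G$ maps to zero in $F$, and
\[\dim N_0=1-\epsilon(\bF),\quad \dim N_1\geq P(m)-h^0(F(m)),\quad
  r(G)\leq r-r(F).\]
Since $P(m)+\delta(m)=rp(m)$, this gives $A\geq-\theta_m(\bF)>0$. By (b) and
(\ref{weight}), the submodule $(N_0,N_1,H^0(G(l)))$ has positive weight, which
contradicts $M\in R^{ss}$.

So $\bE$ is nonpositive, and by Lemma~\ref{triples} it is a non-degenerate
semistable pair. In particular $h^0(E(m))=\dim V$. The kernel $V'$ of
$V\to H^0(E(m))$ gives a submodule $(0,V',0)$ of weight $p(l)\dim V'$. Hence
$V'=0$, and $M\cong\Gamma(\bE)$.
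\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} when $\deg\delta<d$]
Since $\cG$ is linearly reductive, the closed invariant subscheme
$Z\subset R^{ss}$ has a good quotient $Z\to S$, where $S$ is its
scheme-theoretic image in $Y$. Thus $S$ is projective. We show that it is the
required space $S_X(P,\delta)$.

\smallskip
{\it Corepresentability.} In a family $(\mathscr E,\alpha)$ of semistable pairs
over $T$, all fibers are $m$-regular. So $\pi_{1*}\mathscr E(m)$ and
$\pi_{1*}\mathscr E(l)$ are locally free and commute with base change. A
{\it frame} is a choice of isomorphisms
\[V\otimes\oo_T\cong\pi_{1*}\mathscr E(m),\qquad
  W\otimes\oo_T\cong\pi_{1*}\mathscr E(l).\]
By Proposition~\ref{compare}(i), a framed family defines a morphism $T\to Z$.
By Proposition~\ref{compare}(ii), a morphism $T\to Z$ defines a family of
semistable pairs for which $V\otimes\oo_T\to\pi_{1*}\mathscr E(m)$ is bijective
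on fibers, hence a framed family. These constructions are mutually inverse. So
$Z$ represents framed families, and $\cG$ acts by changing the frame.

Frames exist Zariski locally on $T$, and two frames differ by a unique element
of $\cG(T)$. Natural transformations $\mathcal S_X(P,\delta)\to\Mor(-,S')$ are
therefore the same as invariant morphisms $Z\to S'$. A good quotient is
categorical, so $S$ corepresents $\mathcal S_X(P,\delta)$.

\smallskip
{\it Points.} By Proposition~\ref{compare}(i), $\Gamma$ takes a
Jordan--H\"older filtration of $\bE$ to a maximal chain of submodules of weight
zero. The terms of the filtration are $m$-regular, so $\Gamma$ commutes with
taking the factors. Thus
\[\gr\Gamma(\bE)\cong\Gamma(\gr\bE).\]
By the description of $Z$ just given, two semistable pairs of type $P$ are
isomorphic exactly when their modules are. Theorem~\ref{K} now shows that $\bE$
and $\bE'$ have the same image in $S$ if and only if $\gr\bE\cong\gr\bE'$. As
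$Z\to S$ is surjective, the points of $S$ are the S-equivalence classes.

\smallskip
{\it The stable locus.} Let $S^s=S\cap Y^s$, which is open in $S$. Its preimage
$Z^s=Z\cap R^s$ represents framed families of stable pairs, by
Proposition~\ref{compare}(i). Being a closed invariant subscheme of the
principal bundle $R^s$, it is a principal $\cG$-bundle over $S^s$. The family
over $Z^s$ is $\cG$-equivariant, because $\cG$ changes only the frame. So it
descends to a family over $S^s$ whose bundle of frames is $Z^s$.

Now take any family of stable pairs over $T$. Its bundle of frames maps
equivariantly to $Z^s$, and is therefore the pullback of $Z^s$ along the
classifying morphism $T\to S^s$. By descent, the family is the pullback of the
one over $S^s$. Conversely, the pullback along any $g:T\to S^s$ has classifying
morphism $g$. Hence $S^s$ represents $\mathcal S^s_X(P,\delta)$.
\end{proof}

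\section{The case $\deg\delta\geq\deg P$}\label{large}

We show that stability no longer depends on $\delta$ beyond a threshold
$\delta_0$ of degree less than $d$. If $d=0$, put $\delta_0=0$. If $d\geq1$,
let $\mu$ be the slope determined by $P$, let $C$ be as in Theorem~\ref{LS},
and choose $a$ such that $E_0(a)$ is globally generated. Then put
\[\delta_0=c\,\frac{t^{d-1}}{(d-1)!}\qquad
  \text{for an integer }c>r^2|\mu+a+C|.\]

\begin{lem}\label{threshold}
Let $\delta>\delta_0$. For a non-degenerate pair $(E,\alpha)$ of type $P$, the
following are equivalent:
\begin{enumerate}[(i)]
\item it is $\delta$-semistable;
\item $E$ is pure and $r(\coker\alpha)=0$;
\item it is $\delta$-stable.
\end{enumerate}
\end{lem}

\begin{proof}
Put $D(F)=P_F-r(F)P/r$. This is additive and of degree less than $d$. Moreover
$D(E)=0$, and
\[\theta(\bG)=D(G)+\big(\epsilon(\bG)-r(G)/r\big)\delta.\]
Suppose that $r(F)\leq r$ and that some morphism $\beta:E_0\to F$ has
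$r(\coker\beta)=0$. We claim that
\begin{equation}\label{lower}
D(F)\geq-\delta_0/r.
\end{equation}
If $d=0$, then $D(F)=0$. Let $d\geq1$. Dividing $F$ by a subsheaf of dimension
less than $d$ can only lower $D(F)$, so we may assume that $F$ is pure of
dimension $d$. Let $F''$ be a slope-semistable quotient with
$\mu(F'')\leq\mu(F)$. The map $E_0\to F''$ is nonzero, so $h^0(F''(a))>0$.
Theorem~\ref{LS} gives $\mu(F'')+a+C>0$. The coefficient of $t^{d-1}/(d-1)!$ in
$D(F)$ is therefore
\[r(F)(\mu(F)-\mu)\geq-r|\mu+a+C|>-c/r,\]
which proves (\ref{lower}).

(i) $\Rightarrow$ (ii): Let $G=\im\alpha$. If $r(G)<r$, then (\ref{lower})
gives $\theta(G,k)\geq(\delta-\delta_0)/r>0$, contrary to semistability.

(ii) $\Rightarrow$ (iii): A proper sub-triple $(G,k)$ has $r(G)=r$, so
$\theta(G,k)=P_G-P<0$. A nonzero sub-triple $(G,0)$ has $r(G)\geq1$, so
(\ref{lower}) for $E/G$ gives
\[\theta(G,0)\leq-D(E/G)-\delta/r\leq(\delta_0-\delta)/r<0.\]

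The implication (iii) $\Rightarrow$ (i) is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} when $\deg\delta\geq d$]
Here $\delta>\delta_0$, so all semistable pairs are stable and S-equivalence is
isomorphism. If $d\geq1$, Lemma~\ref{threshold} shows that $\delta$ and
$2\delta_0$ define the same functors. Since $2\delta_0$ has degree $d-1$,
Section~\ref{construction} applies. If $d=0$, condition (ii) of the lemma says
that $\alpha$ is surjective. Both functors are then represented by the Quot
scheme of quotients of $E_0$ with Hilbert polynomial $P$.
\end{proof}

\noindent{\it Remark.} The papers \cite{Wa,Lin} ask only that $\delta$ be
nonnegative. For $\delta=0$, however, the Jordan--H\"older factors depend on
the filtration, so they do not define S-equivalence. For example, on
$\mathbb P^1$ the pair $(x,y):\oo\to\oo(1)^{\oplus2}$ has two such filtrations
whose last factors are the non-isomorphic pairs $(\oo(1),x)$ and $(\oo(1),y)$.

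The assertions that do not involve these factors follow from
Theorem~\ref{main} with $\delta'=1/(2r)$. Indeed, $rD(G)$ is integer-valued, so
$\theta(\bG)$, computed with $\delta'$, has the sign of $D(G)$ whenever
$D(G)\neq0$. Thus $0$-stable pairs are $\delta'$-stable, and
$\delta'$-semistable pairs are $0$-semistable. A pair is $0$-stable exactly
when its sheaf is stable, which is an open condition
\cite[Proposition 2.3.1]{HL}. So $\mathcal S^s_X(P,0)$ is represented by an
open subscheme of $S^s_X(P,\delta')$. If no pair is strictly $0$-semistable,
this subscheme is the whole projective scheme $S_X(P,\delta')$.

\end{document}
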